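\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\uu}{\mathbf u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Fibrations, Potentials and Divisors of Bounded Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact complex manifold with $\rho+\binom q2+2$ hypersurfaces, no $q+1$ of which meet, has an almost holomorphic fibration over a projective manifold of dimension between $1$ and $q$. Here $\rho$ is the dimension of the real span of the divisors in Bott--Chern cohomology. One hypersurface fewer is enough when the algebraic dimension is at least $q$. Both bounds are optimal for every $q$. The case $q=1$ sharpens Pereira's fibration theorem for disjoint hypersurfaces.
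\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

Throughout, $M$ is a compact connected complex manifold of dimension $n$ and algebraic dimension $a(M)$. A real divisor $D$ on $M$ has a class $[D]$ in the Bott--Chern group $H^{1,1}_{BC}(M,\R)$. We write $\rho(M)$ for the dimension of the real span of all these classes. Their span over $\Q$, for integral $D$, is the group $\Gamma(M)$ of rational divisors modulo $S^1$-flat ones introduced by Pereira \cite{P}. Hence
\[
 \rho(M)\le \min\{\dim_\Q\Gamma(M),\ h^{1,1}_{BC}(M)\}.
\]
For projective $M$, the integer $\rho(M)$ is the Picard number.

Fix $q\ge1$. A \emph{$q$-family} is a collection $D_1,\dots,D_k$ of non-zero effective divisors such that no two have a common component and no $q+1$ have a common point. Its \emph{rank} $r\le\rho(M)$ is the dimension of the real span of the $[D_i]$. A $1$-family is a collection of pairwise disjoint divisors.

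By a \emph{fibration} we mean a dominant meromorphic map $f:M\dashrightarrow N$ to a projective variety, with irreducible general fiber. It is \emph{almost holomorphic} if it restricts to a proper holomorphic map between dense Zariski open subsets. A divisor is \emph{horizontal} if one of its components dominates $N$, and \emph{vertical} otherwise. Our main result is the following.

\begin{THM}\label{T:main}
Let $D_1,\dots,D_k$ be a $q$-family of rank $r$ on $M$. Suppose that
\[
 k\ge r+\binom q2+2,\qquad\text{or that}\qquad a(M)\ge q\ \text{ and }\ k\ge\rho(M)+\binom q2+1 .
\]
Then there is an almost holomorphic fibration $f:M\dashrightarrow N$ with $1\le d=\dim N\le q$. At most $r+\binom{q-d}2$ of the $D_i$ are horizontal, and no point of a general fiber lies on more than $q-d$ of them.
\end{THM}

For $q=1$ this reads as follows.

\begin{THM}\label{T:curve}
Let $D_1,\dots,D_k$ be pairwise disjoint connected effective divisors of rank $r$ on $M$. If $k\ge r+2$, or if $a(M)>0$ and $k\ge\rho(M)+1$, then there is a holomorphic map with connected fibers from $M$ onto a smooth curve which sends each $D_i$ to a point.
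\end{THM}

The subject starts with disjoint divisors on projective manifolds: infinitely many in an unpublished result of Vistoli (see \cite{P}), and three with proportional classes in a theorem of Totaro \cite{T}. On an arbitrary compact complex manifold, Pereira \cite[Theorems 2 and 3]{P} obtained a fibration from $\dim_\Q\Gamma(M)+2$ disjoint hypersurfaces, or from three with proportional classes in $\Gamma(M)$. Bogomolov, Pirutka and Silberstein \cite{BPS} lowered the bound to $\rho+1$ for projective manifolds, by means of the Hodge index theorem. They also treated normal proper varieties in any characteristic, which we do not consider.

Theorem \ref{T:curve} contains both theorems of Pereira, with a smaller invariant, and extends the bound $\rho+1$ to every compact manifold with a non-constant meromorphic function. Meersseman's appendix to \cite{P} shows that de Rham classes cannot be used in place of Bott--Chern classes. We know of no earlier version of Theorem \ref{T:main} for $1<q<n$, even for projective manifolds.

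Meromorphic fibrations and holomorphic fibrations have their own bounds. Both reduce to $r+2$ when $q=1$.

\begin{THM}\label{T:other}
Let $D_1,\dots,D_k$ be a $q$-family of rank $r$ on $M$.
\begin{enumerate}
\item If $k\ge r+q+1$, there is a fibration $M\dashrightarrow N$ with $1\le d=\dim N\le q$, for which at most $r+q-d-1$ of the $D_i$ are horizontal.
\item If $k\ge qr+\binom q2+2$, there is a holomorphic fibration of $M$ over a normal projective variety of dimension between $1$ and $q$, for which at most $qr+\binom q2+1$ of the $D_i$ are horizontal.
\end{enumerate}
\end{THM}

In particular, $M$ maps holomorphically onto a projective variety of dimension between $1$ and $q$ if, and only if, it carries an infinite $q$-family. For the ``only if'' part, pull back general hyperplane sections.

The next theorem shows that the bounds in Theorems \ref{T:main}, \ref{T:curve} and \ref{T:other}(1) are optimal.

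\begin{THM}\label{T:sharp}
Let $q\ge1$.
\begin{enumerate}
\item For each $\rho\ge1$ there is a compact K\"ahler manifold $M$ with $\rho(M)=\rho$ and $a(M)=0$ which has a $q$-family of $\rho+q$ hypersurfaces.
\item For each $\rho\ge2q-1$ there are a compact K\"ahler manifold with a $q$-family of $\rho+\binom q2+1$ hypersurfaces, and a projective manifold of dimension greater than $q$ with a $q$-family of $\rho+\binom q2$ hypersurfaces. Both have $\rho(M)=\rho$, and neither has an almost holomorphic fibration over a base of dimension between $1$ and $q$.
\item There is an absolute constant $\varepsilon>0$ such that, for $q\ge2$, there are compact fourfolds $M$ with $\rho(M)$ arbitrarily large which have a $q$-family of at least $\varepsilon q\rho(M)$ hypersurfaces, but no non-constant holomorphic map to a projective variety.
\end{enumerate}
\end{THM}

By item (3), for large $q$ no bound of the form $\rho(M)+C(q)$ produces a holomorphic fibration. The term $qr$ in Theorem \ref{T:other}(2) therefore has the right order of magnitude. We do not determine the exact bound in that statement for $q\ge2$.

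The finite dimensionality of $\Gamma(M)$ is \cite[Theorem 1]{P}. Our last result makes it effective, and measures how much is gained by using $\rho(M)$.

\begin{THM}\label{T:Gamma}
If $a(M)=n$ then $\dim_\Q\Gamma(M)=\rho(M)$. Otherwise
\[
 \dim_\Q\Gamma(M)\le\rho(M)+n-a(M)-1,
\]
and equality occurs for every $n\ge2$ and every value $0\le a(M)<n$.
\end{THM}

From \cite{P} we take the idea of attaching a logarithmic $1$-form to a flat divisor, and of working on the levels of its real first integral. The passage from linear relations among logarithmic forms to meromorphic functions goes back to Darboux, and was used on compact manifolds by Krasnov \cite{K}, Jouanolou \cite{J} and Ghys \cite{G}. The main new ingredient is Proposition \ref{P:key}. It implies that the foliation defined by the relations in a $q$-family has codimension at most $q$. For subvarieties of $(\C^*)^m$, the corresponding fact is the theorem of Bergman and Bieri--Groves on the dimension of the logarithmic limit set \cite{B,BG}. The map $\uu$ in its proof is the generalized amoeba map of Krichever and Eliyashev \cite{E}. Since $M$ need not be K\"ahler, the proof rests on the maximum principle and not on Hodge theory.

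\section{Flat real divisors and their potentials}

Let $D=\sum a_jE_j$ be a real divisor on $M$, with support $|D|$.

\begin{definition}
A \emph{potential} of $D$ is a function $u:M\setminus|D|\to\R$ such that, near every point of $M$, the function $u-\sum a_j\log|h_j|$ extends to a pluriharmonic function. Here $h_j$ is a local equation of $E_j$. We write $D=\dv u$, and denote by $P(M)$ the real vector space of all potentials modulo constants.
\end{definition}

By the Poincar\'e--Lelong formula, $D$ has a potential if and only if $[D]=0$. If $D$ is integral, a potential is the same thing as a flat hermitian metric on $\OO_M(D)$. This justifies the description of $\Gamma(M)$ given in the introduction. We will use the following elementary facts.

\begin{itemize}
\item By the maximum principle, $\dv$ is injective on $P(M)$, and a non-zero effective real divisor has no potential.
\item The form $\omega_u=2\partial u$ is closed and meromorphic, with residue divisor $\dv u$. As the residues are real, potentials which are linearly independent over $\R$ give forms which are linearly independent over $\C$.
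\item A potential $u$ pulls back under any holomorphic map from a compact manifold whose image is not contained in $|\dv u|$.
\item A modification $M'\to M$ induces an isomorphism $P(M)\to P(M')$, because pluriharmonic functions extend across analytic sets of codimension two. So a dominant meromorphic map $f:M\dashrightarrow N$ between compact manifolds induces $f^*:P(N)\to P(M)$. This map preserves integrality of the divisor.
\item If $N$ is a projective manifold, $P(N)$ is spanned by the potentials of integral divisors $B$ with $\OO_N(B)\in\Pic^0(N)$. This is a consequence of the $\partial\bar\partial$-lemma.
\end{itemize}

\begin{lemma}\label{L:descent}
Let $f:M\to N$ be a surjective holomorphic map with connected fibers between compact manifolds. If $u\in P(M)$ and no component of $\dv u$ dominates $N$, then $u\in f^*P(N)$.
\end{lemma}

\begin{proof}
Over a dense Zariski open set $N^\circ$, the map $f$ is a submersion and $u$ has no poles. There $u$ is constant on the fibers, so $u=\bar u\circ f$ with $\bar u$ pluriharmonic on $N^\circ$.

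Let $B\subset N\setminus N^\circ$ be an irreducible hypersurface, and let $E$ be a component of $f^{-1}(B)$ dominating $B$. Every point $y\in B$ outside a proper analytic subset is the image of a point of $E$ near which, in suitable coordinates,
\[
 f(z)=(z_1^\mu,z_2,\dots,z_{\dim N}),\qquad u=a\log|z_1|+O(1).
\]
Here $a$ and $\mu$ depend only on $E$. If $h$ is a local equation of $B$, then $\bar u-(a/\mu)\log|h|$ is bounded near $y$, hence pluriharmonic. The remaining points of $N$ lie in an analytic set of codimension at least two, so $\bar u\in P(N)$.
\end{proof}

\begin{definition}
For a finite dimensional subspace $V\subset P(M)$, let $\mathcal F_V$ be the singular foliation defined by the forms $\omega_u$, $u\in V$. We write $c(V)$ for its codimension, i.e., the rank of these forms at a general point.
\end{definition}

Note that $c(V)=0$ only if $V=0$, and that $c(V)-c(V')\le\dim V/V'$ for $V'\subset V$.

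Given a $q$-family of rank $r$, we denote by $\RR\subset P(M)$ the space of potentials with divisor of the form $\sum a_iD_i$, and by $a_i(u)$ the coefficients of $u\in\RR$. The $D_i$ have no common components, so these coefficients are well defined and
\[
 \dim\RR=k-r .
\]

\section{A key property of the foliations $\mathcal F_V$}

We say that potentials $u_1,\dots,u_t$ are \emph{independent at} $x\in M$ if the germs of their divisors at $x$ are linearly independent over $\R$. We write $\uu=(u_1,\dots,u_t)$.

\begin{prop}\label{P:key}
Let $u_1,\dots,u_t,v$ be potentials whose poles lie in a simple normal crossing divisor $H$. Assume that $u_1,\dots,u_t$ are independent at some point. Assume also that, for each point $x$ at which they are independent, there is a linear form $\ell$ on $\R^t$ such that $\dv(v-\ell(\uu))$ is effective or zero near $x$. Then
\[
 \omega_{u_1}\wedge\dots\wedge\omega_{u_t}\ne0
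 \qquad\text{and}\qquad
 \omega_v\wedge\omega_{u_1}\wedge\dots\wedge\omega_{u_t}=0 .
\]
\end{prop}

\begin{proof}
For a component $E$ of $H$, let $\nu_E\in\R^t$ be the vector of its coefficients in the divisors $\dv u_i$. Let $\sigma_x$ be the closed convex cone generated by the $\nu_E$ with $x\in E$. There are finitely many such cones, and $\sigma_x$ has interior points exactly when the $u_i$ are independent at $x$. Choose an open ball $O\subset\R^t$ which is contained in one of these cones and meets the boundary of none. The set
\[
 S=\{x\in M;\ O\subset\sigma_x\}
\]
is non-empty and compact, and $O\cap\sigma_x=\emptyset$ for $x\notin S$.

\smallskip\noindent\emph{Step 1: charts along $S$.}
Let $x\in S$. Take coordinates centered at $x$ in which $H=\{z_1\cdots z_s=0\}$, and let $\nu_1,\dots,\nu_s$ be the corresponding vectors. They span $\R^t$, so near $x$ we have $\uu=\sum\nu_j(\log|z_j|+\re h_j)$ with $h_j$ holomorphic. Replace $z_j$ by $z_je^{h_j}$. On a small polydisc $\Delta$ centered at $x$ we then have
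\begin{equation}\label{E:chart}
 \uu=\sum_{j\le s}\nu_j\log|z_j|,\qquad v=\ell(\uu)+w,\qquad w=\sum_{j\le s}b_j\log|z_j|+\re g,
\end{equation}
with $b_j\ge0$ and $g$ holomorphic. The first assertion of the proposition follows. Cover $S$ by finitely many polydiscs $\frac12\Delta$ of this kind, and call their union $W$.

Suppose that the second assertion fails. In each chart let $\mathfrak k=\{\kappa\in\R^s;\ \sum\kappa_j\nu_j=0\}$. On $\Delta\setminus H$, the common kernel of the $\omega_{u_i}$ is spanned by the vector fields
\[
 \sum_{j\le s}\kappa_jz_j\frac{\partial}{\partial z_j}\quad(\kappa\in\mathfrak k),\qquad \frac{\partial}{\partial z_j}\quad(j>s).
\]
For one of them, say $\theta$, the function $G=2\partial w(\theta)$ is not identically zero. By \eqref{E:chart}, $G$ is holomorphic on all of $\Delta$.

\smallskip\noindent\emph{Step 2: choice of a level of $\uu$.}
The interior of $\sigma_x$ is the image of the open positive orthant of $\R^n$ under $\alpha\mapsto\sum_{j\le s}\alpha_j\nu_j$. Almost every $\alpha$ has coordinates linearly independent over $\Q$. So we can fix $\xi\in O$ which, in each of our finitely many charts, is the image of such an $\alpha$. The Taylor series of $G$ then has a unique monomial of least $\alpha$-weight. Hence, for large $R$, the function $G$ has no zero on the torus
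\[
 T_R=\{|z_j|=e^{-R\alpha_j},\ 1\le j\le n\}\subset\Delta .
\]

Put $F_R=\{p\in M\setminus H;\ \uu(p)=-R\xi\}$. This set contains $T_R$. We claim that $F_R\subset W$ for large $R$. Indeed, suppose that points $p_i\in F_{R_i}$ converge to $y$, with $R_i\to\infty$. Near $y$, the vector $-\uu$ stays within bounded distance of $\sigma_y$. Dividing by $R_i$ gives $\xi\in\sigma_y$, so $y\in S$. This proves the claim. We now fix $R$ large enough for all the charts.

\smallskip\noindent\emph{Step 3: $v$ attains its supremum on $F_R$.}
This needs proof, because $F_R$ may accumulate on $H$. In each chart $v-w$ is constant on $F_R$, so $v$ is bounded above on $F_R$. Take a maximizing sequence $p_i$ contained in one $\frac12\Delta$ and converging to $p\in\Delta$. Let $J=\{j\le s;\ z_j(p)=0\}$. If $J=\emptyset$ then $p\in F_R$ and we are done.

Assume $J\ne\emptyset$. Since $w(p_i)$ has a finite limit, $b_j=0$ for $j\in J$. Thus $w$ is pluriharmonic near $p$, and $w(p)$ is its supremum on $F_R\cap\Delta$. The numbers $\log|z_j(p_i)|$, $j\in J$, tend to $-\infty$, while $\sum_{j\in J}\nu_j\log|z_j(p_i)|$ converges. Consequently there are real numbers $\kappa_j>0$ and $\beta_j$, for $j\in J$, with
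\[
 \sum_{j\in J}\kappa_j\nu_j=0,\qquad \sum_{j\in J}\beta_j\nu_j=\lim_i\sum_{j\in J}\nu_j\log|z_j(p_i)| .
\]
Let $\gamma(\zeta)$ be the point with $z_j=e^{\beta_j-\kappa_j\zeta}$ for $j\in J$, whose other coordinates are those of $p$. For $\zeta$ in a right half-plane we have $\gamma(\zeta)\in F_R\cap\Delta$. There the function $w(p)-w(\gamma(\zeta))$ is harmonic and non-negative, and it decays exponentially as $\zeta\to+\infty$. By Harnack's inequality, a positive harmonic function on a half-plane is bounded below by a positive multiple of $1/\zeta$ along that ray. So our function is zero, and the supremum is attained at $\gamma(\zeta)$.

\smallskip\noindent\emph{Step 4: the contradiction.}
Let $p\in F_R\cap\Delta$ be a point where the supremum is attained, and consider the plaque
\[
 L=\{(z_1(p)e^{\zeta_1},\dots,z_s(p)e^{\zeta_s},z_{s+1},\dots,z_n)\in\Delta;\ \zeta\in\mathfrak k\otimes\C,\ z_{s+1},\dots,z_n\in\C\}.
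\]
It is contained in $F_R$, and its set of parameters is convex. By the maximum principle $w$ is constant on $L$. Since $\theta$ is tangent to $L$, the function $G$ vanishes on $L$. But $(-R\alpha_j-\log|z_j(p)|)_{j\le s}$ belongs to $\mathfrak k$, so $L$ meets $T_R$. This contradicts Step 2.
\end{proof}

\begin{cor}\label{C:rank}
Every finite dimensional $V\subset P(M)$ contains $c(V)$ potentials which are independent at some point of $M$.
\end{cor}

\begin{proof}
Independence at a point of a modification implies independence at its image. So we may assume that the poles of $V$ lie in a simple normal crossing divisor, and that $V\ne0$. Let $t$ be the largest number of elements of $V$ which are independent at some point, and let $u_1,\dots,u_t$ be such elements. Take $v\in V$. At any point where the $u_i$ are independent, the maximality of $t$ shows that some $v-\ell(\uu)$ has no pole. Proposition \ref{P:key} then gives $c(V)=t$.
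\end{proof}

For the rest of this section we fix a $q$-family.

\begin{cor}\label{C:overlap}
Let $Z\subset M$ be an irreducible analytic subset, and $I=\{i;\ Z\subset|D_i|\}$. Let $V\subset\RR$ be a subspace on which $a_i=0$ for all $i\in I$, and let $V|_Z$ be its pull-back to a resolution of $Z$. Then
\[
 \#I+c(V|_Z)\le q .
\]
In particular $c(\RR)\le q$.
\end{cor}

\begin{proof}
By Corollary \ref{C:rank}, there are $c(V|_Z)$ elements of $V$ whose pull-backs are independent at a point lying over some $z\in Z$. The forms $a_i$ with $z\in|D_i|$ and $i\notin I$ have no common zero on the span of these elements, other than $0$. So there are at least $c(V|_Z)$ such indices, and $z$ lies on at least $\#I+c(V|_Z)$ of the $D_i$. For the last assertion take $Z=M$.
\end{proof}

The next corollary plays the role that the Hodge index theorem has in \cite{BPS}.

\begin{cor}\label{C:span}
If $r=\rho(M)$ and $c(\RR)=q$, then every meromorphic function on $M$ is a first integral of $\mathcal F_\RR$.
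\end{cor}

\begin{proof}
Choose $u_1,\dots,u_q\in\RR$ with $\Omega=\omega_{u_1}\wedge\dots\wedge\omega_{u_q}\ne0$. Let $\phi$ be a non-constant meromorphic function, with zero divisor $G_0$ and polar divisor $G_\infty$. Since $r=\rho(M)$, some divisor $G_\infty+\sum m_iD_i$ with $m_i\in\R$ has a potential $v$. Then $v'=v+\log|\phi|$ is a potential of $G_0+\sum m_iD_i$.

Let $\pi:M'\to M$ be a log resolution of all these divisors. By Corollary \ref{C:rank}, the $u_j$ are independent at some point of $M'$. Let $x$ be any such point. At most $q$ of the $D_i$ pass through $\pi(x)$, and the corresponding forms $a_i$ separate the elements of the $q$-dimensional span of the $u_j$. They are therefore a basis of its dual. So there is $\ell$ with $a_i(\ell(\uu))=m_i$ for these $i$. Near $x$, the divisors of $v-\ell(\uu)$ and $v'-\ell(\uu)$ are $\pi^*G_\infty$ and $\pi^*G_0$. Proposition \ref{P:key} gives $\omega_v\wedge\Omega=\omega_{v'}\wedge\Omega=0$. Hence $d\phi\wedge\Omega=0$.
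\end{proof}

\section{First integrals and their base points}

Let $V\subset P(M)$ be finite dimensional. Let $\Omega_V$ be the span of the $\omega_u$, $u\in V$, over the field $\C(M)$ of meromorphic functions. It has dimension $c(V)$. The field of first integrals
\[
 K_V=\{\phi\in\C(M);\ d\phi\in\Omega_V\}
\]
is algebraically closed in $\C(M)$, and is finitely generated because $\C(M)$ is \cite{U}. A smooth projective model $N$ of $K_V$ thus gives a fibration
\[
 f_V:M\dashrightarrow N .
\]
Its base has dimension $d(V)\le c(V)$, and may be a point. We put $V^0=V\cap f_V^*P(N)$.

\begin{lemma}\label{L:integrals}
We have $\dim V/V^0\le c(V)-d(V)$ and $c(V^0)\le d(V)$.
\end{lemma}

\begin{proof}
The second inequality is clear. For the first we may assume, after a modification, that $f_V$ is holomorphic. Write $c=c(V)$ and $d=d(V)$. Choose a basis $\eta_1,\dots,\eta_c$ of $\Omega_V$ which consists of the differentials of a transcendence basis of $K_V$ and of $c-d$ forms $\omega_u$.

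For $u\in V$ write $\omega_u=\sum g_j\eta_j$. All these forms are closed, so $\sum dg_j\wedge\eta_j=0$. It follows that $dg_j\wedge\eta_1\wedge\dots\wedge\eta_c=0$, i.e., $g_j\in K_V$. Hence the restrictions of the $\omega_u$ to a general fiber $X$ span a complex vector space of dimension at most $c-d$. The restriction map $V\to P(X)$ therefore has rank at most $c-d$. The divisor of an element of its kernel has no component dominating $N$. By Lemma \ref{L:descent}, the kernel is contained in $V^0$.
\end{proof}

We return to a $q$-family. The following lemma bounds the number of relations lost in removing a horizontal base locus.

\begin{lemma}\label{L:base}
Let $V\subset\RR$ satisfy $d(V)=c(V)$. If $f_V$ is not almost holomorphic, there is a subspace $V'\subset V$ with
\[
 c(V')<c(V)\qquad\text{and}\qquad \dim V/V'\le q-1-c(V') .
\]
\end{lemma}

\begin{proof}
Let $\mathcal G\subset M\times N$ be the graph of $f_V$. By Lemma \ref{L:integrals}, each $u\in V$ has the form $\bar u\circ f_V$ with $\bar u\in P(N)$. By continuity,
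\begin{equation}\label{E:graph}
 u(x)=\bar u(y)\quad\text{for all }(x,y)\in\mathcal G\text{ with }x\notin|\dv u|,\ y\notin|\dv\bar u| .
\end{equation}

The projection $\mathcal G\to M$ is an isomorphism away from the analytic set of points at which its fibers have positive dimension. Since $f_V$ is not almost holomorphic, some irreducible component $E$ of this set dominates $N$. Let $Z\subset M$ be the image of $E$. The fibers of $E\to Z$ have positive dimension. Put
\[
 I=\{i;\ Z\subset|D_i|\},\qquad V'=\{u\in V;\ a_i(u)=0\text{ for all }i\in I\}.
\]

For $u\in V'$, the identity \eqref{E:graph} holds at a general point of $E$. As $E$ dominates both $Z$ and $N$, we get $c(V'|_Z)=c(V')$. Moreover these functions $\bar u$ are constant on the general fibers of $E\to Z$. The fibers embed in $N$ and cover it, so $c(V')<\dim N=c(V)$. In particular $I\ne\emptyset$. Corollary \ref{C:overlap} gives $\#I\le q-c(V')$.

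It remains to see that $(a_i)_{i\in I}:V\to\R^I$ is not onto. Suppose that $a_i(u)=1$ for all $i\in I$, and let $(x,y)$ be a general point of $E$. Then $u$ tends to $-\infty$ at $x$, whereas $\bar u$ is bounded near $y$. This contradicts \eqref{E:graph} at nearby points of $\mathcal G$. Hence $\dim V/V'\le\#I-1$.
\end{proof}

Finally we count the horizontal divisors.

\begin{lemma}\label{L:count}
Let $f:M\dashrightarrow N$ be a fibration with $N$ smooth, and let $0\ne V\subset\RR\cap f^*P(N)$. Let $r'$ be the rank of the vertical $D_i$. Then $r'\ge1$, and at most $r-r'+\dim\RR/V$ of the $D_i$ are horizontal.
\end{lemma}

\begin{proof}
If $D_i$ is horizontal then $a_i=0$ on $V$. So the number $k'$ of vertical divisors satisfies $k'-r'\ge\dim V=k-r-\dim\RR/V$. Since $V\ne0$ we have $k'\ge1$, and hence $r'\ge1$.
\end{proof}

\section{Fibrations attached to a $q$-family}

\subsection{Proof of Theorem \ref{T:main}}\label{S:main}
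We construct a decreasing sequence of subspaces of $\RR$, starting with $\RR$ itself. Suppose that we have reached $V\ne0$.
\begin{enumerate}
\item[(a)] If $d(V)<c(V)$, pass to $V'=V^0$.
\item[(b)] If $d(V)=c(V)$ and $f_V$ is not almost holomorphic, pass to the subspace $V'$ of Lemma \ref{L:base}.
\item[(c)] If $d(V)=c(V)$ and $f_V$ is almost holomorphic, stop.
\end{enumerate}
We also stop if we reach $0$. The integer $c(V)$ drops at each step, and $c(\RR)\le q$ by Corollary \ref{C:overlap}.

For $0\le j\le q-1$ put $w_j=\max\{1,q-1-j\}$. In case (a), Lemma \ref{L:integrals} gives $\dim V/V'\le c(V)-c(V')$. In case (b) we have $\dim V/V'\le w_{c(V')}$. In both cases $\dim V/V'$ is at most the sum of the $w_j$ with $c(V')\le j<c(V)$. So the last subspace $V$ of the sequence satisfies
\begin{equation}\label{E:loss}
 \dim\RR/V\ \le\sum_{c(V)\le j<c(\RR)}w_j\ \le\ \binom{q-c(V)}2+1 .
\end{equation}

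We claim that $V\ne0$. If $k\ge r+\binom q2+2$, this follows from \eqref{E:loss} and $\dim\RR=k-r$. The only case left is
\[
 r=\rho(M),\qquad a(M)\ge q,\qquad \dim\RR=\binom q2+1 .
\]
If $c(\RR)<q$, the sum in \eqref{E:loss} is at most $w_0+\dots+w_{q-2}=\binom q2$, and again $V\neq0$. If $c(\RR)=q$, Corollary \ref{C:span} gives $d(\RR)=a(M)\ge q$, so (a) does not apply to $\RR$. Nor does (b), since it would give
\[
 q-c(V')\le\dim\RR/V'\le q-1-c(V').
\]
So $V=\RR$, and the claim is proved.

Thus $f=f_V$ is almost holomorphic, its base has dimension $d=c(V)\in[1,q]$, and $V\subset f^*P(N)$. By Lemma \ref{L:count} and \eqref{E:loss}, at most $r+\binom{q-d}2$ of the $D_i$ are horizontal.

Let $Z$ be an irreducible component of an intersection of some of the $D_i$, and suppose that $Z$ meets the general fiber. Then $Z$ dominates $N$. The $D_i$ which contain $Z$ are horizontal, so their coefficients vanish on $V$. Also $c(V|_Z)=d$. By Corollary \ref{C:overlap}, at most $q-d$ of the $D_i$ contain $Z$. \qed

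\subsection{Proof of Theorem \ref{T:curve}}
Apply Theorem \ref{T:main} with $q=d=1$. A point of indeterminacy of a map to a curve lies in the closure of every fiber, so $f$ is holomorphic. The $D_i$ miss the general fiber and are connected, so each of them is sent to a point. \qed

\subsection{Proof of Theorem \ref{T:other}}
For item (1) take $f=f_\RR$ and $d=d(\RR)\le q$. By Lemma \ref{L:integrals} and Corollary \ref{C:overlap},
\[
 \dim\RR/\RR^0\le q-d<\dim\RR .
\]
So $\RR^0\ne0$, which forces $d\ge1$. Lemma \ref{L:count} gives the bound on the horizontal divisors.

For item (2) we use Tverberg's theorem \cite{Tv}: any $qm+1$ points of a real affine space of dimension $m-1$ can be divided into $q+1$ sets whose convex hulls have a common point.

Let $f:M\dashrightarrow N$ be the almost holomorphic fibration of \S\ref{S:main}, and let $r'$ be the rank of its vertical divisors. By Lemma \ref{L:count} and \eqref{E:loss}, at most $r-r'+\binom q2+1$ of the $D_i$ are horizontal for $f$. Among the holomorphic maps $\Phi$ from $M$ onto projective varieties $Y$ which factor meromorphically through $f$, choose one with $\dim Y$ maximal. We allow $Y$ to be a point. By Stein factorization we may assume that $Y$ is normal and that $\Phi$ has connected fibers.

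We claim that at most $qr'$ of the $D_i$ are vertical for $f$ and horizontal for $\Phi$. Granting this, the number of horizontal divisors for $\Phi$ is at most
\[
 qr'+r-r'+\binom q2+1\le qr+\binom q2+1<k .
\]
In particular $Y$ is not a point. Since $\dim Y\le\dim N\le q$, item (2) follows.

Suppose that there are $qr'+1$ such divisors. No non-trivial non-negative combination of their classes is zero. So, after positive rescaling, these classes lie in an affine space of dimension at most $r'-1$. Tverberg's theorem gives non-zero effective real divisors $A_0,\dots,A_q$ with equal classes, which are combinations of disjoint sets of these $D_i$. The $A_j$ have no common point, because the $D_i$ form a $q$-family.

The $A_j$ miss the general fiber of $f$, which is almost holomorphic. By Lemma \ref{L:descent}, applied to a resolution of $f$, we have $A_j-A_0\in\dv f^*P(N)$. This space is spanned by integral divisors, so the condition is a rational linear one on the coefficients of the $A_j$. We perturb the non-zero coefficients to positive rational ones satisfying it, and then take a multiple. We may thus assume that the $A_j$ are integral and that
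\[
 A_j-A_0=f^*B_j,\qquad \OO_N(B_j)\in\Pic^0(N).
\]

Let $\alpha:N\to T$ be the Albanese map. There are line bundles $L_j$ on $T$ and meromorphic sections $s_j$ of $\alpha^*L_j$ with divisor $B_j$. The meromorphic map $\alpha\circ f$ from a manifold to a torus is holomorphic. Over it we have the meromorphic map
\[
 \Psi=[1:f^*s_1:\dots:f^*s_q]:M\dashrightarrow\PP(\OO_T\oplus L_1\oplus\dots\oplus L_q)
\]
to the bundle of lines. Its target is projective, and it factors through $f$. After multiplication by a local equation of $A_0$, its coordinates have divisors $A_0,\dots,A_q$. So $\Psi$ is holomorphic, and $|A_0|$ is a union of fibers of $\Psi$.

The image of $(\Phi,\Psi)$ has dimension $\dim Y$, by maximality. Hence $\Psi$ is constant on the general fiber of $\Phi$, and this fiber misses $A_0$. But $A_0$ is a combination of divisors which are horizontal for $\Phi$. This contradiction proves the claim. \qed

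\section{The size of $\Gamma(M)$}

\subsection{Proof of Theorem \ref{T:Gamma}}
Let $P_0\subset P(M)$ be the real span of the potentials of integral divisors. The space $\Gamma(M)\otimes\R$ is the quotient of the real divisors by $\dv P_0$. Their quotient by $\dv P(M)$ has dimension $\rho(M)$. Therefore
\[
 \dim_\Q\Gamma(M)=\rho(M)+\dim P(M)/P_0 .
\]

Let $V\subset P(M)$ be any finite dimensional subspace containing $\log|\phi|$ for all $\phi$ in a transcendence basis of $\C(M)$. Then $K_V=\C(M)$, and $V^0\subset P_0$ because $N$ is projective. Lemma \ref{L:integrals} gives
\[
 \dim V/(V\cap P_0)\le c(V)-a(M).
\]
It is thus enough to prove that $c(V)=n$ implies $a(M)=n$.

We use Popovici's criterion \cite[Theorem 1.3]{Po}. It says that a line bundle on a compact complex manifold is big if it has a singular metric with curvature current $\Theta\ge0$ whose absolutely continuous part satisfies $\int\Theta_{ac}^n>0$. Take $u_1,\dots,u_n\in V$ with $\omega_{u_1}\wedge\dots\wedge\omega_{u_n}\ne0$. Take an effective integral divisor $A$ with $A+\dv u_j\ge0$ for all $j$. If $h$ is a local equation of $A$, the functions
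\[
 \log|h|+\tfrac12\log\bigl(1+e^{2u_1}+\dots+e^{2u_n}\bigr)
\]
are plurisubharmonic, and they are the weights of a singular metric on $\OO_M(A)$. They are smooth and strictly plurisubharmonic at a general point. So $A$ is big and $a(M)=n$.

The example below shows that the bound is attained. \qed

\begin{example}
Let $n\ge2$ and $0\le a<n$. Let $M$ be the Hopf manifold obtained from $\C^n\setminus\{0\}$ by the diagonal contraction $\lambda$ with real eigenvalues $0<\lambda_j<1$. Assume that $\lambda_1=\dots=\lambda_{a+1}$, and that $\log\lambda_{a+1},\dots,\log\lambda_n$ are linearly independent over $\Q$.

A hypersurface of $M$ lifts to one of $\C^n$, with an equation satisfying $h(\lambda z)=e(z)h(z)$ for a unit $e$. Multiplying $h$ by $\prod_{m\ge0}e(\lambda^mz)/e(0)$ makes $e$ a constant $\mu$. Then $h$ is a polynomial and $\mu$ is a monomial in the $\lambda_j$.

A potential of $\sum a_j\{h_j=0\}$ differs from $\sum a_j\log|h_j|$ by a function pluriharmonic on $\C^n$. Evaluating at the origin, we see that a potential exists if and only if $\sum a_j\log\mu_j=0$. So $\rho(M)=1$ and $\dim_\Q\Gamma(M)=n-a$. In the same way, a meromorphic function is a quotient of two such polynomials with the same $\mu$, hence a rational function of $[z_1:\dots:z_{a+1}]$. So $a(M)=a$.
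\end{example}

\section{Optimality of the bounds}

Let $T$ be a complex torus without hypersurfaces. Such tori exist in every dimension greater than one. The only line bundle on $T$ with a non-zero section is the trivial one.

We will repeatedly blow up a point outside the members of a $q$-family and add the exceptional divisor to the family. This gives a $q$-family again, and increases both $k$ and $\rho$ by one.

\subsection{Proof of Theorem \ref{T:sharp}, item (1)}
Let $L_1,\dots,L_q\in\Pic^0(T)$ be linearly independent over $\Z$, and consider the K\"ahler manifold
\[
 Y_q=\PP(\OO_T\oplus L_1\oplus\dots\oplus L_q).
\]
A hypersurface of $Y_q$ is defined by a homogeneous polynomial in the fiber coordinates. Its coefficients are sections of pairwise non-isomorphic line bundles on $T$, so it is a monomial with nowhere vanishing coefficient. Thus the only irreducible hypersurfaces are the $q+1$ coordinate subbundles. They have the same class and no common point. So $\rho(Y_q)=1$ and $a(Y_q)=0$. Blowing up points gives the other values of $\rho$. \qed

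\subsection{Proof of Theorem \ref{T:sharp}, item (2)}
Say that a compact manifold has property $(*)$ if it has no almost holomorphic fibration over a base of dimension between $1$ and $q$. By Stein factorization, it then has no almost holomorphic map at all onto a projective variety of such a dimension.

Let $B$ be the blow-up of a compact manifold $X$ at a point, with exceptional divisor $E$. Let $s$ be the section of $\OO_B(E)$ defining $E$. Consider
\[
 \pi:X'=\PP(\OO_B(E)\oplus\OO_B)\to B,
\]
with fiber coordinates $[x:y]$, and its hypersurfaces
\[
 F=\pi^{-1}(E),\qquad\Sigma_\infty=\{y=0\},\qquad\Sigma_\lambda=\{x=\lambda sy\}\quad(\lambda\in\C).
\]

\begin{lemma}\label{L:tower}
If $X$ has property $(*)$ and $\dim X\ge2q+1$, then $B$ and $X'$ have property $(*)$.
\end{lemma}

\begin{proof}
Suppose that $B$ has a fibration of the forbidden kind. If $E$ is horizontal, two general fibers cut the projective space $E$ in disjoint non-empty subvarieties of codimension at most $q$. This is impossible, since $\dim E\ge2q$. If $E$ is vertical, the fibration is almost holomorphic on $X$, which is also impossible.

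Suppose now that $X'$ has such a fibration $g$, with general fiber $G$. The automorphisms $\tau_\mu[x:y]=[x+\mu sy:y]$ fix $F\cup\Sigma_\infty$ pointwise. We argue as in Blanchard's lemma. For small $\mu$, the compact connected set $\tau_\mu(G)$ is mapped by $g$ into a small ball, so it is a fiber.

If the general fiber meets $F\cup\Sigma_\infty$, it is therefore invariant under all the $\tau_\mu$, and so it is a union of fibers of $\pi$. Then $g$ descends to $B$, a contradiction. Otherwise $G$ lies in the complement of $F\cup\Sigma_\infty$, where $x/(sy)$ is holomorphic. So $G\subset\Sigma_\lambda$ for some $\lambda$, and $G\ne\Sigma_\lambda$ because $\Sigma_\lambda$ meets $F$. The restriction of $g$ to $\Sigma_\lambda\cong B$ is then non-constant and almost holomorphic onto its image. This is again a contradiction.
\end{proof}

We have $\rho(X')=\rho(X)+2$. Indeed, the line bundle of a divisor on $X'$ has the form $\OO(m\Sigma_\infty)\otimes\pi^*L$, and restriction to a general $\Sigma_\lambda$ shows that $L$ is the line bundle of a divisor on $B$.

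Suppose that $X$ has a $(j-1)$-family of $k$ hypersurfaces, with $j\ge2$, and that the blown-up point lies on none of them. Their preimages in $X'$, together with
\[
 F,\quad\Sigma_\infty,\quad\Sigma_1,\dots,\Sigma_{j-1},
\]
form a $j$-family. In fact, a point of $F$ lies on none of the preimages, and cannot lie on both $\Sigma_\infty$ and a $\Sigma_\lambda$. A point outside $F$ lies on at most one of the sections. The new family has $k+j+1$ members, so the difference $k-\rho$ increases by $j-1$.

Perform this operation for $j=2,\dots,q$. The difference $k-\rho$ increases by $\binom q2$, and $\rho$ increases by $2q-2$. We start from one of two manifolds, each with $\rho=1$ and property $(*)$:
\begin{itemize}
\item $Y_1$ with its two disjoint hypersurfaces, where $\dim T\ge2q$;
\item $\PP^{2q+1}$ with one hyperplane.
\end{itemize}
The first gives a K\"ahler manifold with $k=\rho+\binom q2+1$. The second gives a projective manifold with $k=\rho+\binom q2$. By Lemma \ref{L:tower} both have property $(*)$, and so do their blow-ups at further points. \qed

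\subsection{Proof of Theorem \ref{T:sharp}, item (3)}
Put $v_0=(1,0)$, $v_1=(0,1)$ and $v_{i+1}=v_i+v_{i-1}$. For $m\ge2$, let $S$ be the smooth toric surface with rays $\pm v_0,\dots,\pm v_{m-1}$. It is obtained from $\PP^1\times\PP^1$ by toric blow-ups, and each boundary curve contains at most two of the centers. So each of the $2m$ boundary curves $C$ has $C^2=-b$ with $0\le b\le3$.

The projection $\Z^2\to\Z^2/\Z v_i$ defines a morphism $S\to\PP^1$. Its general fiber meets only the two boundary curves attached to $\pm v_i$. Choose $q$ general fibers for each $i$. We obtain $qm$ curves $H_l$, no three through a point, and each $C$ meets exactly $q$ of them.

Take $\dim T=2$, and choose distinct points $t_C\in T$. We modify $S\times T$ along each of the disjoint curves $C\times\{t_C\}$, by a construction in the style of Hironaka's non-projective manifolds. First blow up a point of the curve lying over a torus fixed point of $S$. The strict transform then has a neighborhood isomorphic to a neighborhood of the zero section in
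\[
 \OO(-b-1)\oplus\OO(-1)^{2}=\{(x,y)\in\C^2\times\C^3;\ x\ne0\}/\C^* ,
\]
where $\C^*$ acts with weights $(1,1,-b-1,-1,-1)$. Next perform the toric flip which replaces this quotient by $\{y\ne0\}/\C^*$. The curve $\{y=0\}$ is replaced by the compact surface $\{x=0\}$, and at most one singular point appears. Resolve that point, in a way depending only on $b$.

The result is a compact fourfold $M$, bimeromorphic to $S\times T$, with disjoint compact analytic sets $Z_C$ such that
\[
 M\setminus\bigcup_C Z_C\ \cong\ (S\times T)\setminus\bigcup_C\,(C\times\{t_C\}).
\]
The number of hypersurfaces contained in each $Z_C$ is bounded by an absolute constant $A$.

The strict transform of $H_l\times T$ can meet $Z_C$ only if $H_l$ meets $C$. Since $q\ge2$, these $qm$ strict transforms form a $q$-family. Every hypersurface of $S\times T$ is the preimage of a curve of $S$, because $T$ has no curves. The boundary curves generate $\Pic(S)$, so $\rho(M)\le2m(1+A)$. The family therefore has at least $\varepsilon q\rho(M)$ members, with $\varepsilon=1/(2+2A)$.

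Let $\Phi$ be a holomorphic map from $M$ to a projective space. It is constant on the general torus $\{p\}\times T$. So, outside the $Z_C$, it is the pull-back of the morphism $\phi$ which it induces on a general surface $S\times\{t\}$. Fix $C$ and a general $y\in\C^3$, and let $x\ne0$. As $\delta\to0$, the point
\[
 [\delta x,y]=[x,\delta^{b+1}y_1,\delta y_2,\delta y_3]
\]
tends in $M$ to $[0,y]$, which does not depend on $x$. Its projection to $S$ tends to the point $[x]$ of $C$. Hence $\phi$ is constant on $C$. As $\phi$ contracts all the boundary curves, $\phi^*\OO(1)$ is numerically trivial. So $\phi$ and $\Phi$ are constant.

Finally, Theorem \ref{T:other}(2) now gives $qm\le q\rho(M)+\binom q2+1$. Thus $\rho(M)$ tends to infinity with $m$. \qed

\end{document}
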